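\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,float,algorithm,algpseudocode,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Variable Time Quantum Search\\ for Every Multiset of Checking Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In variable time search, checking the $i^{\rm th}$ of $n$ items takes an unknown time $t_i$. We determine the quantum complexity of this problem for every multiset of times. If $t_{(1)}\ge\dots\ge t_{(n)}$ are the sorted times, it is $\Theta\bigl(\sum_r t_{(r)}/\sqrt r\bigr)$. Our algorithm is told nothing about the times and only runs the checks as black boxes with a time limit. In terms of $T=\sum_i t_i^2$, its complexity is always $O(\sqrt{T\log n})$ and can be as low as $O(\sqrt T)$. The best previous bound in this model was $O(\sqrt T\log n)$, with $T$ given in advance. The bound $O(\sqrt{T\log n})$ was known only with such advance knowledge and with access to the individual steps of the checks. Our matching lower bound holds even for algorithms that have this access and know the multiset.
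\end{abstract}

\section{Introduction}

Variable time search \cite{Amb10} asks for a solution among $n$ items when the procedure that checks item $i$ runs for $t_i$ steps. Together with its extension to amplitude amplification, it has been applied to linear systems \cite{Amb12,CKS17}, to triangle finding \cite{LG14} and to separations in query complexity \cite{AIK26}. The times are often unknown until the checks are run, and this is the case that we consider.

The complexity is usually expressed through $T=\sum_i t_i^2$. Ambainis, Kokainis and Vihrovs \cite{AKV23} gave an $O(\sqrt T\log n)$ algorithm that needs an estimate of $T$, and asked whether the estimate can be avoided. They also proved an $\Omega(\sqrt{T\log T})$ lower bound for one particular family of times. Building on work of Jeffery \cite{Jef22}, Vihrovs \cite{Vih25} later matched this lower bound by a quantum walk of complexity $O(\sqrt{T\log\min(n,t_{\max})})$, where $t_{\max}=\max_i t_i$. The walk needs estimates of both $T$ and $t_{\max}$. It also needs a stronger model than that of \cite{AKV23}, in which single steps of the checks can be applied in superposition.

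We show that the complexity is governed by a different quantity. Sort the times as $t_{(1)}\ge\dots\ge t_{(n)}$ and let $\nu(\tau)=|\{i:t_i>\tau\}|$. Define
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{\tau=0}^{\infty}\sqrt{\nu(\tau)}
=\sum_{r=1}^n t_{(r)}\bigl(\sqrt r-\sqrt{r-1}\bigr)
=\Theta\Bigl(\sum_{r=1}^n \frac{t_{(r)}}{\sqrt r}\Bigr).
\end{equation}
The main result (Theorem \ref{thm:main}) is an algorithm of complexity $O(\Lambda)$. It improves on the earlier algorithms in three ways.
\begin{itemize}
\item \emph{The bound.} Up to a constant factor, $\Lambda$ never exceeds the bound of \cite{Vih25}, and it can be smaller. For instance, if $t_{(r)}=\lceil (n/r)^\alpha\rceil$ for a positive constant $\alpha\ne1/2$, then $\Lambda=\Theta(\sqrt T)$, whereas the bound of \cite{Vih25} is $\Theta(\sqrt{T\log n})$.
\item \emph{The model.} We use only the black-box access of \cite{AKV23}. In that model we lower the worst case from $O(\sqrt T\log n)$ to the optimal $O(\sqrt{T\log n})$.
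\item \emph{The prior knowledge.} We need no estimate of $T$, of $t_{\max}$ or of the number of solutions. This answers the question of \cite{AKV23}.
\end{itemize}

The algorithm works with time limits $\tau_1\le\tau_2\le\dots$, each of which leaves fewer items unresolved than the one before. If $N_j$ items remain before limit $\tau_j$ is applied, we would like to use this limit only $O(\sqrt{N_j})$ times, for all $j$ at once. Nested amplitude amplification loses a little at every level, and compensating for this costs a factor that grows with the number of levels. We avoid the loss by solving a seemingly harder problem: we prepare a state that holds a coherent random sample from \emph{every} level. The samples are large at the levels that have many items, and this makes the losses at different levels form a convergent geometric series. Measuring the state also tells us how to choose the next limit.

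We then prove (Theorem \ref{thm:lb}) that $\Omega(\Lambda)$ is necessary for every multiset of times, even in the stronger model and even if only the order of the times is unknown. Thus one algorithm is optimal for all multisets simultaneously. Finally, we show that the limits must be chosen adaptively: with a fixed sequence of limits, the $O(\sqrt T\log n)$ bound of \cite{AKV23} cannot be improved (Theorem \ref{thm:fixed}).

\section{Model, definitions, and previous results}

Item $i\in[n]$ has a value $x_i\in\{0,1\}$, which a procedure $Q_i$ computes without error in $t_i$ steps, where $t_i$ is a positive integer. A \emph{solution} is an $i$ with $x_i=1$, and $m$ denotes the number of solutions. With probability at least $2/3$, an algorithm must return a solution or correctly report that there is none.

{\bf Black-box access.} This is the model of \cite{AKV23}. For every integer \emph{limit} $\tau\ge1$ we have a unitary
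\[
C_\tau:\ \ket i\ket 0\mapsto\ket i\ket{a_i}\ket{\psi_{i,\tau}},
\qquad
a_i=\begin{cases}x_i,&t_i\le\tau,\\ *,&t_i>\tau,\end{cases}
\]
with an arbitrary workspace state $\ket{\psi_{i,\tau}}$. A call to $C_\tau$ or $C_\tau^{-1}$ costs $\tau$, and operations that do not depend on the input are free. The \emph{complexity} on an input is the expected total cost. The limit of each call is a classical number. We let it depend on earlier measurement outcomes, an option that \cite{AKV23} mentions but does not use. If the sequence of limits is chosen in advance and measurements only decide when to stop, we say that the algorithm has a \emph{fixed schedule}.

{\bf Step access.} In the model of \cite{Jef22,Vih25}, one step of $Q_i$ or its inverse costs one unit. It can be applied in superposition over both $i$ and the number of the step, and one can test whether $Q_i$ has finished. Step access simulates $C_\tau$ at cost $O(\tau)$.

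The following was known for unknown times. (If every $t_i$ is known, the complexity in the model of \cite{Amb10} is $\Theta(\sqrt T)$.)

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item {\bf Algorithm, black-box access} \cite{AKV23}. Given an upper bound on $T$ that is tight up to a constant factor, search has complexity $O(\sqrt T\log n)$. If $m\ge1$, the complexity is $O\bigl(\sqrt{T/m}\,\log(2n/m)\bigr)$.
\item {\bf Algorithm, step access} \cite{Vih25}. Given such a bound on $T$ and a polynomially tight upper bound on $t_{\max}$, the existence of a solution can be decided with complexity $O\bigl(\sqrt{T\log\min(n,t_{\max})}\bigr)$.
\item {\bf Lower bound} \cite{AKV23}. There is a family of times on which the complexity is $\Omega(\sqrt{T\log T})$.
\end{enumerate}
\end{theorem}

As noted in \cite{Vih25}, the walk of \cite{Jef22} already uses only $O(\sqrt{T\log t_{\max}})$ steps of the checks. Another derivation of the bounds of \cite{Jef22} is given in \cite{JMT26}. These walks put weights on the steps, and the weights $\nu(\tau)^{-1/2}$ would lead naturally to $\Lambda$, but using them requires step access and advance knowledge of $\nu$. The terms $\tau_j\sqrt{N_j}$ are also familiar from variable time amplitude amplification \cite{Amb12}. Low and Su \cite{LS24} optimize over nested amplifications and obtain the $\ell_{2/3}$-quasinorm of these terms, whereas we obtain their sum. Search with two oracles of different costs was studied by Kimmel, Lin and Lin \cite{KLL15}.

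{\bf The complexity measure.} To account for the number of solutions, put $g(z)=\min(z,\sqrt z)$ and
\[
\Lambda_m=\sum_{\tau=0}^\infty g\bigl(\nu(\tau)/m\bigr)\qquad(m\ge1).
\]
Then $\Lambda_m\le\Lambda_1=\Lambda$. The next lemma, proved in Appendix \ref{sec:app}, compares these quantities with $T$.

\begin{lemma}\label{lem:compare}
We have $\Lambda\ge\sqrt T$. For $1\le m\le n$,
\[
\Lambda_m\le\frac{3+\sqrt{\ln\rho}}{2}\sqrt{\frac Tm},
\qquad\text{where}\quad
\rho=\min\Bigl(\frac nm,\frac{n\,t_{\max}^2}{T}\Bigr)\le\min(n,t_{\max}^2).
\]
\end{lemma}

\section{Algorithm}

\begin{theorem}\label{thm:main}
There is an algorithm with black-box access, given only $n$, with the following properties. If $m\ge1$, it finds a solution with probability at least $14/15$ and has complexity
\[
O(\Lambda_m)=O\Bigl(\sqrt{\tfrac Tm\log\tfrac{2n}m}\Bigr).
\]
If $m=0$, it always reports that there is no solution and has complexity $O(\Lambda)=O(\sqrt{T\log 2n})$.
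\end{theorem}

Section \ref{sec:tools} gives a general method for interleaving calls to many oracles. In Section \ref{sec:sample} we use it to sample the items that survive a given sequence of limits. In Section \ref{sec:general} we use the samples to choose the limits and to find a solution.

\subsection{Tools and methods}\label{sec:tools}

{\bf Gram matrices.} Let $\mc Y$ be a finite set of inputs. For a family of vectors $v=(v_y)_{y\in\mc Y}$, let $G(v)$ be the matrix with entries $\ip{v_y}{v_{y'}}$. Every positive semidefinite matrix has this form. Two families in the same finite-dimensional space with equal Gram matrices are related by a unitary that does not depend on $y$.

We write $J$ for the all-ones matrix, $\circ$ for the entrywise product and $\preceq$ for the semidefinite order. We have $G(v\otimes w)=G(v)\circ G(w)$, so the entrywise product with a positive semidefinite matrix preserves $\preceq$. For $Z\succeq0$, let $\delta(Z)$ be its largest diagonal entry. By the Cauchy--Schwarz inequality, for any families $v_l$ and numbers $b_l\ge0$,
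\begin{equation}\label{eq:cs}
G\Bigl(\sum_l b_lv_l\Bigr)\preceq\Bigl(\sum_l b_l\Bigr)\sum_l b_l\,G(v_l).
\end{equation}

{\bf Interleaving many oracles.} Describing an algorithm by its Gram matrices is due to Barnum, Saks and Szegedy \cite{BSS03}. Yolcu \cite{Yol22} and Belovs and Yolcu \cite{BY23} move the Gram matrix along a straight line with the help of a short extra vector, called a \emph{catalyst}. Belovs, Jeffery and Yolcu \cite{BJY24} call different oracles at different rates. The next lemma is a variant of these arguments. It lets all the oracles share one part $Z_0$ of the catalyst. The part $Z_j$ that belongs to oracle $j$ only has to cover the \emph{change} made by one call.

\begin{lemma}\label{lem:schedule}
For $y\in\mc Y$, let $O_{1,y},\dots,O_{\ell,y}$ be unitaries on $\mathbb C^n$ and let $\phi_y$ be a unit vector. Let $q_1,\dots,q_\ell$ be positive integers, let $\xi_{j,y}\in\mathbb C^n\otimes\mc W$ for a finite-dimensional space $\mc W$, and put
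\[
E_j=G(\xi_j)-G\bigl((O_j\otimes I)\xi_j\bigr).
\]
Suppose that $Z_0,\dots,Z_\ell\succeq0$ and
\begin{enumerate}[label=(\roman*)]
\item $J-G(\phi)=\sum_j q_jE_j$;
\item $G(\xi_j)\preceq Z_0$ and $-E_j\preceq Z_j$ for all $j\in[\ell]$;
\item $\delta(Z_0+Z_1+\dots+Z_\ell)\le\epsilon^2$.
\end{enumerate}
Then there is a circuit with exactly $q_j$ controlled calls to each $O_j$ whose output on every $y\in\mc Y$ is within distance $2\epsilon$ of $\phi_y$.
\end{lemma}

\begin{proof}
Let $Z=Z_0+\dots+Z_\ell=G(\zeta)$, so that $\|\zeta_y\|\le\epsilon$. We work in a space of sufficiently large finite dimension, and first build a circuit that maps $\ket0\oplus\zeta_y$ to $\phi_y\oplus\zeta_y$.

Assign the moments $1/q_j,2/q_j,\dots,1$ to the calls to $O_j$, and perform all calls in the order of their moments, breaking ties arbitrarily. We maintain the following invariant: when each $O_j$ has been called $r_j$ times, the current vectors have Gram matrix
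\[
\Gamma=J+Z-\sum_j r_jE_j .
\]
This holds at the start. Suppose that the next call is to $O_l$, at moment $\sigma$. Then $0\le\sigma q_j-r_j\le1$ for all $j$, so (i) and (ii) give
\[
\Gamma=(1-\sigma)J+\sigma G(\phi)+Z_0+\sum_{j=1}^\ell\bigl(Z_j+(\sigma q_j-r_j)E_j\bigr)\succeq Z_0\succeq G(\xi_l).
\]
Write $\Gamma-G(\xi_l)=G(\omega)$. A unitary independent of $y$ maps the current vectors to $\xi_{l,y}\oplus\omega_y$. One controlled call applies $O_{l,y}\otimes I$ to the first summand. This subtracts $E_l$ from the Gram matrix and restores the invariant.

After the last call, the Gram matrix is $G(\phi)+Z$, so one more unitary produces $\phi_y\oplus\zeta_y$. Let $U_y$ be the whole circuit. By linearity,
\[
\bigl\|U_y(\ket0\oplus0)-\phi_y\oplus0\bigr\|=\bigl\|0\oplus\zeta_y-U_y(0\oplus\zeta_y)\bigr\|\le2\epsilon.\qedhere
\]
\end{proof}

\subsection{Sampling with a fixed number of levels}\label{sec:sample}

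Fix an integer $h\ge1$ and a number $N\ge1$, and put $N_j=4^{h-j}N$. An input $y\in[h]^n$ assigns a \emph{level} to every item. Let
\[
D_j(y)=\{i:y_i=j\},\qquad \mc Y=\{y:|D_j(y)|\le N_j\text{ for all }j\in[h]\}.
\]
For $j<h$, the oracle $O_{j,y}$ multiplies $\ket i$ by $-1$ if $y_i\le j$ and leaves it unchanged otherwise. In our application, level $j<h$ will consist of the items first rejected at limit $\tau_j$, and level $h$ of the items that survive all limits.

\begin{lemma}\label{lem:sample}
There is an absolute constant $c$ with the following property. A circuit that makes $c\,2^{h-j}$ controlled calls to $O_j$ for each $j<h$ outputs a random set $\mc R\subseteq[n]$. For every $y\in\mc Y$, the distribution of $\mc R$ is within total variation distance $1/20$ of the one obtained by keeping each element of $D_h(y)$ independently with probability $1-e^{-8/N}$.
\end{lemma}

The essential point is that $c$ does not depend on $h$. If every oracle added $\Theta(1/c)$ to the size $\delta(Z)$ of the catalyst, we would need $c=\Omega(h)$. To prevent this, our target state also samples each lower level $j$, at a rate that yields about $2^{(h-j)/2}$ items from a full level. The contribution of oracle $j$ then drops to $O(2^{-(h-j)/4}/c)$.

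\begin{proof}
{\bf Target state.} Set
\[
\gamma_j=2^{-(h-j)/4},\qquad \mu_j=\frac{4}{\gamma_j^2N_j}=\frac{4\gamma_j^6}{N}.
\]
Then $\sum_j\gamma_j<7$ and $\mu_1<\dots<\mu_h=4/N\le4$. For $0<s\le1$, let $p_j(s)=1-e^{-2s\mu_j}$ and define the unit vectors
\[
\ket{\theta_j^s}=e^{-s\mu_j}\ket0+\sqrt{p_j(s)}\,\ket j\in\mathbb C^{h+1},
\qquad
\phi^s_y=\bigotimes_{i=1}^n\ket{\theta^s_{y_i}}.
\]
The target is $\phi^1_y$. If it is measured in the standard basis, the set of positions that show $h$ has exactly the required distribution.

For $j\ne l$, the inner product of $\ket{\theta^s_j}$ and $\ket{\theta^s_l}$ is $e^{-s(\mu_j+\mu_l)}$. Hence $K_s=G(\phi^s)$ has entries
\[
K_s(y,y')=e^{-s\,d(y,y')},\qquad d(y,y')=\sum_{j\ne l}(\mu_j+\mu_l)\,|D_j(y)\cap D_l(y')|.
\]
Let $H=\int_0^1K_s\,ds$. This matrix is positive semidefinite with unit diagonal, so $H=G(\chi)$ for some unit vectors $\chi_y$. Evaluating the integral entry by entry gives
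\begin{equation}\label{eq:line}
J-K_1=d\circ H.
\end{equation}

{\bf Query vectors.} Define
\[
v_{j,y}=\frac1{\sqrt{N_j}}\sum_{i\in D_j(y)}\ket i,
\qquad
w_{j,y}=\sum_{l>j}(\mu_j+\mu_l)\sqrt{NN_l}\;v_{l,y}.
\]
For $y\in\mc Y$ we have $\|v_{j,y}\|\le1$. The coefficient of $v_{l,y}$ in $w_{j,y}$ is at most $\beta_l:=2\mu_l\sqrt{NN_l}=8\gamma_l^2$, and $\sum_l\beta_l<B:=28$. By \eqref{eq:cs}, for all $j$,
\begin{equation}\label{eq:w}
G(w_j)\preceq W:=B\sum_{l=1}^h\beta_l\,G(v_l),\qquad \delta(W)\le B^2,\qquad \|w_{j,y}\|\le B.
\end{equation}
Let $F_j(y,y')=\ip{v_{j,y}}{w_{j,y'}}+\ip{w_{j,y}}{v_{j,y'}}$. Since $2^{h-j}=\sqrt{N_j/N}$,
\[
2^{h-j}\ip{v_{j,y}}{w_{j,y'}}=\sum_{l>j}(\mu_j+\mu_l)\,|D_j(y)\cap D_l(y')|,
\qquad\text{and so}\qquad
d=\sum_{j<h}2^{h-j}F_j.
\]
For a positive integer $c$ and $j<h$, take
\[
\xi_{j,y}=\frac1{\sqrt{2c}}\,(v_{j,y}+w_{j,y})\otimes\chi_y,\qquad q_j=c\,2^{h-j}.
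\]
The oracle $O_{j,y}$ negates $v_{j,y}$ and fixes $w_{j,y}$, so $E_j=\frac1cF_j\circ H$. By \eqref{eq:line}, $\sum_jq_jE_j=d\circ H=J-K_1$. This is condition (i) of Lemma \ref{lem:schedule}.

{\bf Catalyst.} The samples at the lower levels enter through the following estimates, which are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:dominate}
For every $j<h$ there are matrices $P_j,P_j'\succeq0$ such that
\begin{enumerate}[label=(\alph*)]
\item $G(v_j)\circ H\preceq H+P_j$ and $\delta(P_j)\le3\gamma_j$;
\item $-F_j\circ H\preceq P'_j$ and $\delta(P'_j)\le6B\gamma_j$.
\end{enumerate}
\end{lemma}

Put
\[
Z_0=\frac1c\Bigl(H+W\circ H+\sum_{j<h}P_j\Bigr),\qquad Z_j=\frac1cP_j'.
\]
By \eqref{eq:cs}, $G(\xi_j)\preceq\frac1c\bigl(G(v_j)+G(w_j)\bigr)\circ H$. Together with \eqref{eq:w} and part (a), this gives $G(\xi_j)\preceq Z_0$. Part (b) gives $-E_j\preceq Z_j$. Thus condition (ii) holds. Finally,
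\[
\delta(Z_0+\dots+Z_{h-1})\le\frac{1+B^2+21+42B}{c}<\frac{2000}c .
\]
For $c=2000\cdot40^2$, condition (iii) holds with $\epsilon=1/40$.

Lemma \ref{lem:schedule} now prepares a unit vector within distance $1/20$ of $\phi^1_y$. Measure it in a basis that extends the standard basis of $(\mathbb C^{h+1})^{\otimes n}$, and output the set of positions that show $h$ (or $\emptyset$ if the outcome lies outside that space). The total variation distance between the outcome distributions of two unit vectors is at most their Euclidean distance, which completes the proof.
\end{proof}

\subsection{Algorithm for the general case}\label{sec:general}

As in \cite{Amb10,AKV23}, we keep track of the items that \emph{survive} a limit $\tau$,
\[
\mc S(\tau)=\{i:t_i>\tau\ \text{ or }\ x_i=1\}.
\]
Let $k=\lceil\log_4n\rceil+1$ and $N_j=4^{k-j}$, so that $n\le N_1<4n$ and $N_k=1$. Let $\tau_0=0$, so that $\mc S(\tau_0)=[n]$. Stage $h$ samples $\mc S(\tau_{h-1})$ and uses the samples to choose a limit $\tau_h\ge\tau_{h-1}$, aiming at $|\mc S(\tau_h)|\le N_h/4$.

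In stage $h$, the level of item $i$ is the least $j<h$ with $i\notin\mc S(\tau_j)$, or $h$ if there is no such $j$. For $j<h$, the level is at most $j$ exactly when $C_{\tau_j}$ answers $0$. We can therefore implement a controlled $O_j$ exactly, at cost $2\tau_j$: apply $C_{\tau_j}$, flip the sign if the control is on and the answer is $0$, and apply $C_{\tau_j}^{-1}$.

\begin{algorithm}[H]
\caption{Search with adaptively chosen limits}\label{alg:one}
\begin{algorithmic}[1]
\For{$h=1,\dots,k$}
  \State Draw $r_h=\lceil8\ln(40N_h)\rceil$ independent sets by Lemma \ref{lem:sample}, with parameters $h$ and $N=N_h$
  \State Replace each set that has more than $160$ elements by $\emptyset$
  \State $\tau_h\gets\max(1,\tau_{h-1})$
  \Loop
    \State Run $C_{\tau_h}$ on every element of every set and measure the answers
    \State If some item gave the answer $1$, return it
    \State If at least half of the sets gave no answer $*$, end stage $h$
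    \State $\tau_h\gets2\tau_h$
  \EndLoop
\EndFor
\State Report that there is no solution
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
Algorithm \ref{alg:one} has complexity $O(\Lambda)$ on every input. It returns only solutions, and if $m\ge1$ it returns one with probability at least $14/15$.
\end{lemma}

\begin{proof}
From now on, $\tau_h$ denotes the last limit used in stage $h$. It is a power of two. A limit is doubled only when some check is unfinished, so always $\tau_h<2t_{\max}$.

Let $b_h$ be the least integer $\tau\ge0$ with $\nu(\tau)\le N_h/64$. Since $\nu(0)=n>N_1/4$, we have $b_h\ge1$. Let $u_h<2b_h$ be the least power of two with $u_h\ge b_h$. Then $u_1\le\dots\le u_k$. As $b_h$ counts the integers $\tau\ge0$ with $N_h<64\nu(\tau)$,
\begin{equation}\label{eq:quantiles}
\sum_{h=1}^ku_h\sqrt{N_h}\le2\sum_{\tau\ge0}\ \sum_{h:\,N_h<64\nu(\tau)}\sqrt{N_h}\le2\sum_{\tau\ge0}16\sqrt{\nu(\tau)}=32\Lambda.
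\end{equation}
Call an executed stage $h$ \emph{good} if both of the following hold, and \emph{bad} otherwise:
\begin{enumerate}[label=\textbf{G\arabic*}]
\item $\tau_h\le u_h$;
\item the stage returns a solution, or $|\mc S(\tau_h)|\le N_h/4$.
\end{enumerate}

{\bf Probability of a bad stage.} Condition on any history in which stage $h$ is reached and all earlier stages are good. Level $j$ is contained in $\mc S(\tau_{j-1})$, which has at most $N_j=4^{h-j}N_h$ elements. So Lemma \ref{lem:sample} applies, with top level $\mc S(\tau_{h-1})$. The ideal random set in that lemma has expected size at most $8$, and hence has more than $160$ elements with probability at most $1/20$. Therefore, after line 3, each of our sets $\mc R$ satisfies
\begin{equation}\label{eq:avoid}
\Bigl|\Pr[\mc R\cap U=\emptyset]-e^{-8|U|/N_h}\Bigr|\le\frac1{10}
\qquad\text{for every fixed }U\subseteq\mc S(\tau_{h-1}).
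\end{equation}
By Hoeffding's inequality, an event of probability at most $1/4$ occurs for at least half of the $r_h$ sets with probability at most $e^{-r_h/8}\le1/(40N_h)$.

For \textbf{G1}, take $U=\{i:t_i>u_h\}$. We have $|U|\le N_h/64$, and $U\subseteq\mc S(\tau_{h-1})$ because $\tau_{h-1}\le u_h$. By \eqref{eq:avoid}, a set meets $U$ with probability at most $1/8+1/10<1/4$. The loop goes beyond the limit $u_h$ only if more than half of the sets meet $U$.

For \textbf{G2}, note that the sets $\mc S(\tau)$ with $\tau\ge\tau_{h-1}$ form a chain. Let $U$ be the smallest of them with more than $N_h/4$ elements. (If there is none, \textbf{G2} holds.) By \eqref{eq:avoid}, a set avoids $U$ with probability at most $e^{-2}+1/10<1/4$. If \textbf{G2} fails, then $U\subseteq\mc S(\tau_h)$, and at least half of the sets gave only the answer $0$ at limit $\tau_h$. These sets avoid $U$.

So stage $h$ is the first bad stage with probability at most $1/(20N_h)$. These bounds sum to less than $1/15$. If all stages are good and nothing is returned, then $|\mc S(\tau_k)|\le1/4$, which means that $m=0$. This proves the bound on the success probability.

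{\bf Complexity.} Let $L=\sum_j\tau_j\sqrt{N_j}$, summed over the executed stages. The circuit of Lemma \ref{lem:sample} makes the same calls whether or not its promise holds. So, in every run, stage $h$ costs at most
\[
r_h\Bigl(2c\sum_{j<h}2^{h-j}\tau_j+320\,\tau_h\Bigr)=O\Bigl(\frac{r_h}{\sqrt{N_h}}\,L\Bigr).
\]
Since $r_h/\sqrt{N_h}=O\bigl((k-h+1)2^{-(k-h)}\bigr)$, the whole run costs $O(L)$. By \eqref{eq:quantiles}, the good stages contribute at most $32\Lambda$ to $L$. If $h$ is the first bad stage, the stages from $h$ onwards contribute at most $4t_{\max}\sqrt{N_h}$. Using $t_{\max}\le\Lambda$, we get
\[
\E[L]\le32\Lambda+\sum_{h=1}^k\frac{4t_{\max}\sqrt{N_h}}{20N_h}\le33\Lambda.\qedhere
\]
\end{proof}

To gain from a large number of solutions, we use the standard device of searching random subsets of growing density.

\begin{algorithm}[H]
\caption{Search with an unknown number of solutions}\label{alg:two}
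\begin{algorithmic}[1]
\For{$a=\lceil\log_2n\rceil,\dots,1,0$}
  \State Form a set $I$ by including each item independently with probability $2^{-a}$
  \State If $I\ne\emptyset$, run Algorithm \ref{alg:one} on the items of $I$; if it finds a solution, return it
\EndFor
\State Report that there is no solution
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last round of Algorithm \ref{alg:two} has $I=[n]$, so correctness follows from Lemma \ref{lem:search}.

In round $a$, the number $X$ of items of $I$ with $t_i>\tau$ is a nonnegative integer with mean $2^{-a}\nu(\tau)$. By $\sqrt X\le X$ and Jensen's inequality, $\E\sqrt X\le g(2^{-a}\nu(\tau))$. Hence, by Lemma \ref{lem:search}, round $a$ has expected cost $O(\Lambda_{2^a})$ if it is reached. From $\sqrt2\,g(z)\le g(2z)\le2g(z)$ we get
\begin{equation}\label{eq:growth}
\sqrt2\,\Lambda_{2^{a+1}}\le\Lambda_{2^a}\le2\,\Lambda_{2^{a+1}}.
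\end{equation}
In particular, all rounds together cost $O(\Lambda)$, which is the claimed bound for $m\le2$.

For $m\ge3$, choose $a_0$ with $m/6<2^{a_0}\le m/3$. By \eqref{eq:growth}, the rounds $a\ge a_0$ cost $O(\Lambda_{2^{a_0}})$ in total. Each round with $a\le a_0$ fails with probability at most $e^{-3}+1/15<1/8$. So round $a_0-b$ is reached with probability at most $8^{-b}$, and it then costs $O(2^b\Lambda_{2^{a_0}})$. The total is $O(\Lambda_{2^{a_0}})=O(\Lambda_m)$. The bounds in terms of $T$ follow from Lemma \ref{lem:compare}.
\end{proof}

\section{Lower bound}

We follow the approach of \cite{AKV23}. Each value $x_i$ is hidden in one cell of a row of a table, and we apply the adversary method to pairs of tables in which two rows exchange roles. To handle arbitrary times, we always exchange with the slowest row and choose the weights according to the multiset.

\begin{theorem}\label{thm:lb}
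Fix any positive integers $t_{(1)}\ge\dots\ge t_{(n)}$. Suppose that an algorithm solves variable time search on all inputs whose times are a permutation of these numbers and which have at most one solution. Then its complexity on one of these inputs is $\Omega(\Lambda)$, with an absolute constant. This holds with black-box access and with step access.
\end{theorem}

For $t_{(r)}=\lceil\sqrt{n/r}\,\rceil$ we have $T=\Theta(n\log n)$ and $\Lambda=\Theta(\sqrt n\log n)$, so Theorem \ref{thm:known}(c) is a special case.

\begin{proof}
{\bf Adversary bound.} We use the following result of \cite{Aar06}. Let $X$ and $Y$ be sets of $0$-inputs and $1$-inputs of a function $f$. Let $R(z,z')\ge0$ be symmetric, supported on pairs with one member in $X$ and one in $Y$, and satisfy $\sum_{z'}R(z,z')=1$ for every $z\in X\cup Y$. For a position $e$, let $\vartheta(z,e)=\sum_{z':z'_e\ne z_e}R(z,z')$. Suppose that $\vartheta(z,e)\vartheta(z',e)\le1/M^2$ whenever $R(z,z')>0$ and $z_e\ne z'_e$. Then computing $f$ with bounded error takes $\Omega(M)$ quantum queries.

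{\bf Input sets.} We call the indices $r\in[n]$ of the sorted times \emph{types}. Type $r\ge2$ has \emph{class} $\ell_r=\lfloor\log_2t_{(r)}\rfloor$. Type $1$ has class $\ell_1=\lfloor\log_2t_{(1)}\rfloor+1$, and it is alone in this class.

An input is a table with $n$ rows. Each row consists of blocks $0,1,\dots,\ell_1$, and block $\ell$ has $4^\ell$ cells. The types are assigned to the rows bijectively. A row of type $r$ is blank except for one cell in block $\ell_r$, which holds $r$ and a bit. The bit is $0$ unless $r=1$. Let $f$ be the bit in the row of type $1$, and let $X$ and $Y$ consist of all tables with $f=0$ and $f=1$, respectively.

A table defines an instance of variable time search in which $x_i$ is the bit in row $i$. The procedure $Q_i$ goes through blocks $0,1,\dots$ of its row. In block $\ell$, the exact version of Grover's search \cite{BHMT02}, followed by reading the resulting cell, finds the non-blank cell with certainty if there is one. This takes $O(2^\ell)$ queries. In a row of type $r$, the cell is thus found within $\kappa\,t_{(r)}$ queries, for an absolute constant $\kappa$. We count $\kappa$ queries as one step. Having read $r$, the procedure waits until step $t_{(r)}$ and outputs the bit.

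The times are then a permutation of the given ones, and a solution exists exactly when $f=1$. In either model, a unit of cost is simulated by $O(1)$ queries to the table. Suppose that an algorithm has complexity at most $C$ on all these instances. Cut off at cost $10C$, it computes $f$ with $O(C)$ queries and, by Markov's inequality, with success probability at least $2/3-1/10>1/2$. It remains to show that $f$ requires $\Omega(\Lambda)$ queries.

For $\ell<\ell_1$, let $n_\ell$ be the number of types of class $\ell$. Put $a_\ell=2^\ell\sqrt{n_\ell}$ and $A=\sum_{\ell<\ell_1}a_\ell$. The times in class $\ell$ are less than $2^{\ell+1}$, so \eqref{eq:Lambda} and the subadditivity of the square root give
\begin{equation}\label{eq:split}
\Lambda\le t_{(1)}+2A.
\end{equation}

{\bf Relations.} We use one relation for each term of \eqref{eq:split}. In both, $R(z,z')$ is the probability that a certain random move takes $z$ to $z'$.

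The first move flips the bit in the row of type $1$ and shifts its non-blank cell to a uniformly random other position of block $\ell_1$. This relation is symmetric.

For the second move, assume that $A>0$. Call a class $\ell<\ell_1$ \emph{heavy} if $a_\ell\ge4^{\ell-\ell_1}A$, and let $A'$ be the sum of $a_\ell$ over the heavy classes. The other classes contribute at most $A\sum_{\ell<\ell_1}4^{\ell-\ell_1}\le A/3$, so $2A/3\le A'\le A$. Give a type $r$ of heavy class $\ell$ the probability
\[
\pi_r=\frac{a_\ell}{n_\ell A'}=\frac{4^\ell}{a_\ell A'},
\]
and give all other types probability $0$. The move draws $r$ from $\pi$ and exchanges the types of the rows of types $1$ and $r$. It places the non-blank cells of these two rows independently and uniformly in their new blocks, and flips the bit attached to type $1$. Each resulting table has probability $\pi_r4^{-\ell_r-\ell_1}$, and so has the reverse move. Hence this relation is also symmetric.

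{\bf Lower bound.} In the first relation, a cell in which two related tables differ is non-blank in one and blank in the other. The two values of $\vartheta$ are $1$ and $1/(4^{\ell_1}-1)$. This gives the lower bound $\Omega(2^{\ell_1})=\Omega(t_{(1)})$.

In the second relation, let two related tables differ in a cell $e$. The row of $e$ has a type $r$ of some heavy class $\ell$ in one of them, which we call $z$. It has type $1$ in the other, which we call $z'$. There are two cases.
\begin{enumerate}[label=(\alph*)]
\item The cell $e$ lies in block $\ell$, so it is non-blank in $z$ and blank in $z'$. A move from $z$ changes it exactly when $r$ is drawn. A move from $z'$ changes it exactly when a type of class $\ell$ is drawn and then position $e$ is chosen. Thus
\[
\vartheta(z,e)\,\vartheta(z',e)=\frac{4^\ell}{a_\ell A'}\cdot\frac{a_\ell}{A'}\,4^{-\ell}=\frac1{A'^2}.
\]
\item The cell $e$ lies in block $\ell_1$, so it is blank in $z$ and non-blank in $z'$. A move from $z$ changes it exactly when $r$ is drawn and then position $e$ is chosen. Since $\vartheta(z',e)\le1$ and $\ell$ is heavy,
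\[
\vartheta(z,e)\,\vartheta(z',e)\le\frac{4^{\ell-\ell_1}}{a_\ell A'}\le\frac1{AA'}\le\frac1{A'^2}.
\]
\end{enumerate}
This gives the lower bound $\Omega(A')=\Omega(A)$. By \eqref{eq:split}, the larger of the two bounds is $\Omega(\Lambda)$.
\end{proof}

{\bf Fixed schedules.} Algorithm \ref{alg:one} chooses its limits by measuring. This is unavoidable even when $T$ is known.

\begin{theorem}\label{thm:fixed}
Let $T\ge2n$. Suppose that an algorithm with black-box access and a fixed schedule is correct on all inputs with $\sum_it_i^2\le T$. Then its complexity on one of them is $\Omega(\sqrt T\log n)$.
\end{theorem}

\begin{proof}
Let $C$ be the worst-case complexity. Stop the algorithm before the first call that would raise its cost above $10C$. It still succeeds with probability at least $2/3-1/10$, and its calls now come from one fixed list whose limits sum to at most $10C$.

Take an integer $\tau$ with $\sqrt{T/(2n)}\le\tau\le\sqrt{T/2}$, and let $r=\lfloor T/(2\tau^2)\rfloor$, so that $1\le r\le n$. Give $r$ items time $\tau$ and arbitrary values, and give the other items time $1$ and value $0$. Then $\sum_it_i^2\le T/2+n\le T$. Let the black boxes leave their workspace empty. Calls with a limit below $\tau$ then do not depend on the $r$ values, and any other call is simulated by $O(1)$ ordinary queries to them. Computing the OR of $r$ bits takes $\Omega(\sqrt r)$ queries \cite{BBBV97}. So the list contains $\Omega(\sqrt T/\tau)$ calls with limit at least $\tau$. Summing over the allowed $\tau$,
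\[
10C\ge\sum_{\tau}\#\{\text{calls with limit at least }\tau\}=\Omega\Bigl(\sqrt T\sum_\tau\frac1\tau\Bigr)=\Omega(\sqrt T\log n).\qedhere
\]
\end{proof}

\section{Conclusion}

We have shown that search with unknown times has complexity $\Theta\bigl(\sum_rt_{(r)}/\sqrt r\bigr)$ for every multiset of times. Knowing the multiset or having access to single steps of the checks saves at most a constant factor. In terms of $T$, the worst case with black-box access is of order $\sqrt{T\log n}$ for adaptive limits and $\sqrt T\log n$ for a fixed schedule. In particular, the algorithm of \cite{AKV23} is optimal among algorithms with a fixed schedule.

As in \cite{AKV23}, we count only the time spent in the checks. Unlike the algorithms of \cite{AKV23,Vih25}, ours has intermediate unitaries that are specified through Gram matrices. We prove no bound on their gate complexity, and our constants are large. Since the target is a product state, there may well be an efficient implementation.

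Two other questions remain. Theorem \ref{thm:lb} concerns inputs with at most one solution, and we do not claim that $\Lambda_m$ is optimal for every multiset when $m$ is large. It would also be interesting to extend Lemma \ref{lem:sample} to general variable time amplitude amplification.

\appendix
\section{\texorpdfstring{Proofs of Lemmas \ref{lem:compare} and \ref{lem:dominate}}{Proofs of Lemmas 1 and 4}}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
The vector $(t_1,\dots,t_n)$ is the sum, over integers $\tau\ge0$, of the indicator vectors of the sets $\{i:t_i>\tau\}$. The triangle inequality gives $\sqrt T\le\Lambda$.

Now regard $\nu$ as a function of a real variable. Since the times are integers,
\[
\Lambda_m=\int_0^\infty g\bigl(\nu(\tau)/m\bigr)\,d\tau,\qquad\int_0^\infty\tau\,\nu(\tau)\,d\tau=\frac T2.
\]
Split the first integral at $a=\sqrt{T/n}$ and $b=\min(t_{\max},\sqrt{T/m})$. Note that $b/a=\sqrt\rho\ge1$. The part below $a$ is at most $a\sqrt{n/m}=\sqrt{T/m}$. By the Cauchy--Schwarz inequality, the part between $a$ and $b$ is at most
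\[
\Bigl(\int_a^b\frac{\tau\nu(\tau)}m\,d\tau\Bigr)^{1/2}\Bigl(\int_a^b\frac{d\tau}\tau\Bigr)^{1/2}\le\frac12\sqrt{\frac Tm\ln\rho}.
\]
The part above $b$ vanishes if $b=t_{\max}$. Otherwise $b=\sqrt{T/m}$, and this part is at most
\[
\frac1{mb}\int_b^\infty\tau\nu(\tau)\,d\tau\le\frac12\sqrt{\frac Tm}.
\]
Adding the three parts gives the bound on $\Lambda_m$. Finally, $T\ge n$ implies $\rho\le t_{\max}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dominate}]
Fix $j$ and put $\varepsilon_s=(p_j(s)N_j)^{-1/2}$. From $1-e^{-z}\ge z/(1+z)$ and $2s\mu_j\le8$ we get $p_j(s)N_j\ge2s\mu_jN_j/9=8s/(9\gamma_j^2)$. Hence
\begin{equation}\label{eq:eps}
\int_0^1\varepsilon_s\,ds\le2\sqrt{9/8}\,\gamma_j\le3\gamma_j.
\end{equation}
We prove both inequalities with $K_s$ in place of $H$ and then integrate over $s$. The integrals converge by \eqref{eq:eps}, because all entries of a matrix $Z\succeq0$ are at most $\delta(Z)$ in absolute value. A subscript $i$ on an operator means that it acts on the $i^{\rm th}$ tensor factor.

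(a) The definition of $\phi^s_y$ gives
\[
\bigl\langle\phi^s_y,\ (\ket j\bra j)_i\,\phi^s_{y'}\bigr\rangle=p_j(s)\,\mathbf 1[y_i=y'_i=j]\,K_s(y,y').
\]
So the operator $V=\varepsilon_s^2\sum_i(\ket j\bra j)_i$, which is diagonal in the standard basis, satisfies
\[
\ip{\phi^s_y}{V\phi^s_{y'}}=\frac{|D_j(y)\cap D_j(y')|}{N_j}\,K_s(y,y')=\bigl(G(v_j)\circ K_s\bigr)(y,y').
\]
Let $(V-I)_+$ be the positive part of $V-I$, and put $P^s(y,y')=\ip{\phi^s_y}{(V-I)_+\phi^s_{y'}}$. Then $P^s\succeq0$, and $V\preceq I+(V-I)_+$ implies
\[
G(v_j)\circ K_s\preceq K_s+P^s.
\]
In the state $\phi^s_y$, the observable $V$ is distributed as $\varepsilon_s^2$ times a binomial variable with $|D_j(y)|\le N_j$ trials and success probability $p_j(s)$. Its mean is therefore at most $1$, and its variance is at most $\varepsilon_s^2$. Consequently,
\[
P^s(y,y)=\E\,(V-1)_+\le\E\,|V-\E V|\le\varepsilon_s.
\]
By \eqref{eq:eps}, $P_j=\int_0^1P^s\,ds$ has the required properties.

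(b) Define
\[
\eta_y=\varepsilon_s\sum_{i:\,y_i>j}(w_{j,y})_i\;\bigl(\ket j\bra{\theta^s_j}\bigr)_i\,\phi^s_y,
\]
where $(w_{j,y})_i$ is the $i^{\rm th}$ coordinate of $w_{j,y}$. This coordinate vanishes unless $y_i>j$. For all $y,y'$ and $i$,
\[
\bigl\langle\phi^s_y,\ (\ket j\bra{\theta^s_j})_i\,\phi^s_{y'}\bigr\rangle=\sqrt{p_j(s)}\;\mathbf 1[y_i=j]\,K_s(y,y').
\]
Therefore $\ip{\phi^s_y}{\eta_{y'}}=\ip{v_{j,y}}{w_{j,y'}}\,K_s(y,y')$, and so
\begin{equation}\label{eq:cross}
(F_j\circ K_s)(y,y')=\ip{\phi^s_y}{\eta_{y'}}+\ip{\eta_y}{\phi^s_{y'}}.
\end{equation}

The vectors $(\ket j\bra{\theta^s_j})_i\,\phi^s_y$ with $y_i>j$ have norm at most $1$. They are also pairwise orthogonal: the one with index $i$ has $\ket j$ in factor $i$, while all the others have $\ket{\theta^s_{y_i}}\perp\ket j$ there. By \eqref{eq:w},
\[
\|\eta_y\|\le\varepsilon_s\|w_{j,y}\|\le\lambda,\qquad\text{where }\lambda=B\varepsilon_s.
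\]
Expanding $G(\lambda^{1/2}\phi^s+\lambda^{-1/2}\eta)\succeq0$ and using \eqref{eq:cross}, we obtain
\[
-F_j\circ K_s\preceq\lambda K_s+\lambda^{-1}G(\eta).
\]
The right-hand side is positive semidefinite, and its diagonal entries are at most $2\lambda=2B\varepsilon_s$. Let $P'_j$ be its integral over $s\in(0,1]$. Then $-F_j\circ H\preceq P_j'$, and $\delta(P_j')\le6B\gamma_j$ by \eqref{eq:eps}.
\end{proof}

\end{document}
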